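\documentclass{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{Korn's inequality on manifolds with Ricci curvature bounded below}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Korn's inequality in $L^2$ on the balls of a complete Riemannian manifold, with a constant that depends only on the dimension and on lower bounds for the Ricci curvature and the volume. The classical proof by integration by parts requires an \emph{upper} bound on the Ricci curvature. On closed $n$-manifolds of bounded diameter, we also obtain a uniform Poincar\'e--Korn inequality modulo a space of dimension $n(n+1)/2$. The volume bound cannot be dropped and, if $n\ge3$, the exponent $2$ cannot be increased. The key step is a choice of gauge in which the Ricci curvature of a one-form is negligible.
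\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{The problem}

Korn's inequality bounds the derivative $DX$ of a vector field by its symmetric part $D^sX$. On a Riemannian manifold $(M,g)$, the tensor $D^sX=\frac12\mathcal L_Xg$ is the strain of elasticity and of viscous flow \cite{EM}, and it measures how far $X$ is from being a Killing field. Write $D^aX=DX-D^sX$. For compactly supported fields, two integrations by parts give Yano's identity \cite{Ya},
\begin{equation}\label{Yano}
(D^aX,D^aW)=(D^sX,D^sW)-(\operatorname{div}X,\operatorname{div}W)+\int_M\Ric(X,W),
\end{equation}
and hence
\begin{equation}\label{upper}
\|DX\|^2\le2\,\|D^sX\|^2+\int_M\Ric(X,X).
\end{equation}
Korn's inequality is therefore immediate when the Ricci curvature is bounded from above.

The Sobolev, Poincar\'e and Gaffney inequalities, on the other hand, are uniform on noncollapsed manifolds whose Ricci curvature is bounded from \emph{below}. In that class the last term of \eqref{upper} has the wrong sign. It is not of lower order either: positive curvature may concentrate along sets of codimension two, as it does near the edges of a smoothed convex polyhedron, and $H^1$ functions have no trace on such sets. The question is whether Korn's inequality is nevertheless uniform in this class. We show that it is.

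\subsection{Assumptions and notation}

Throughout, $(M,g)$ is a smooth, complete, connected manifold without boundary, of dimension $n\ge2$, and for some $\kappa>0$
\begin{equation}\label{H}\tag{H}
\Ric^\kappa:=\Ric+(n-1)\,\kappa\,g\ge0 .
\end{equation}
We identify vector fields with one-forms, so that $|dX|^2=2|D^aX|^2$ and $d^*X=-\operatorname{div}X=-\operatorname{tr}D^sX$. The Laplacian on functions is $\Delta=\operatorname{tr}D^2$ and the Hodge Laplacian is $\Delta_H=dd^*+d^*d$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(M)$. We write $d_x=d(x,\cdot)$ and, off the cut locus, $\log_xy=\exp_x^{-1}y$.

Let $\mathrm v_\kappa(r)$ be the volume of a ball of radius $r$ in the hyperbolic space of curvature $-\kappa$, and set
\[
\Theta(x,r):=\frac{\vol B_r(x)}{\mathrm v_\kappa(r)}-\kappa r^2,\qquad
\eta(x,r):=\Theta(x,20r)-\Theta(x,40r).
\]
These functions are continuous, and invariant when $g$, $r$ and $\kappa$ are rescaled together. By the Bishop--Gromov theorem, $\Theta$ decreases in $r$ and $\eta(x,r)\ge\kappa r^2$. Moreover $\Theta(x,r)\to1$ locally uniformly as $r\to0$. A bound $\Theta(x,r)\ge\ell>0$ implies that $\kappa r^2<1$ and that $\vol B_s(x)$ is comparable to $s^n$ for $s\le r$.

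\subsection{Main results}

\begin{theo}[Korn inequality]\label{T1}
For $n\ge2$ and $v>0$ there is a constant $C_{\rm K}=C_{\rm K}(n,v)$ with the following property. If $\Ric\ge-(n-1)r^{-2}g$ and $\vol B_r(p)\ge v\,r^n$, then every smooth vector field $X$ on $B_{2r}(p)$ satisfies
\begin{equation}\label{Korn}
\int_{B_r(p)}|DX|^2\le C_{\rm K}\int_{B_{2r}(p)}\big(|D^sX|^2+r^{-2}|X|^2\big).
\end{equation}
\end{theo}

Summing over a covering by unit balls, or letting $r\to\infty$, gives global inequalities. By \eqref{Yano}, they also control the curvature term.

\begin{cor}[Global Korn inequalities]\label{C2}
Let $X$ be smooth with compact support. If $\Ric\ge-(n-1)g$ and all unit balls have volume at least $v$, then
\[
\|DX\|^2+\int_M|\Ric(X,X)|\le C(n,v)\,\big(\|D^sX\|^2+\|X\|^2\big).
\]
If $\Ric\ge0$ and $\vol B_r(p)\ge v\,r^n$ for all $r>0$, the same holds without the term $\|X\|^2$.
\end{cor}

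On a Euclidean domain, the term $\|X\|^2$ is removed by subtracting an infinitesimal rigid motion. These form a space of dimension $n_*:=n(n+1)/2$. The same number of fields suffices on closed manifolds. Let $\mu_1\le\mu_2\le\dots$ be the eigenvalues of the Killing operator $(D^s)^*D^s$, and let $\Pi$ be the orthogonal projection onto the span of its first $n_*$ eigenfields.

\begin{theo}[Spectral gap and Poincar\'e--Korn inequality]\label{T3}
Let $M$ be closed, with $\Ric\ge-(n-1)g$, $\vol M\ge v$ and $\operatorname{diam}M\le R$. Then $\mu_{n_*+1}\ge c(n,v,R)>0$ and, for all $X\in H^1$,
\begin{equation}\label{PK}
\|X-\Pi X\|^2+\|D(X-\Pi X)\|^2\le C(n,v,R)\,\|D^sX\|^2 .
\end{equation}
\end{theo}

The round sphere shows that $n_*$ cannot be lowered. Its small perturbations without symmetries show that $\Pi$ cannot be replaced by the projection onto Killing fields. The hypotheses of Theorem~\ref{T1} are sharp in two further respects.

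\begin{prop}[Optimality]\label{P4}
For every $n\ge2$, the constant $C_{\rm K}$ cannot be chosen independently of $v$. If $n\ge3$ and $q>2$, the $L^q$ version of Theorem~\ref{T1} is false. In both cases the counterexamples are Killing fields.
\end{prop}

\subsection{Main tools}

The proof of Theorem~\ref{T1} has three ingredients.

\smallskip\noindent(1) \emph{Cone functions.} Near any point $x$ and at any scale $r$, the function $d_x^2/2$ has a regularization $h$ for which $|D^2h-g|^2+\Ric^\kappa(\nabla h,\nabla h)$ is, on average, at most $C\eta(x,r)$. It is essential that this bound is linear in $\eta$, since $\eta(x,\cdot)$ is summable over dyadic scales.

\smallskip\noindent(2) \emph{A choice of gauge.} The left-hand side of \eqref{Yano} is unchanged when a gradient is added to $W$. In an almost Euclidean region, we use this freedom to write $W$, up to a small error, as a sum of forms $\psi\,dh$. The centre of each $h$ is chosen so that $\eta$ is no larger there than anywhere on the support of $\psi$. In this gauge $\int\Ric^\kappa(W,W)$ is small.

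\smallskip\noindent(3) \emph{Killing fields of cones.} Near a singularity of codimension two, an almost Killing field is nearly parallel to the singular axis. It can be cancelled by gradients of differences of cone functions, at a summable cost. Singularities of higher codimension are too sparse to contribute. An induction on the volume ratio then reduces the general case to the almost Euclidean one.

\subsection{Earlier work and remaining questions}

We refer to \cite{DL} for the Euclidean theory. Chen and Jost \cite{CJ} proved Korn's inequality on domains of a fixed Riemannian manifold. For $L^q$ and nonlinear versions on a fixed compact manifold, see Conti, Dolzmann and M\"uller \cite{CDM}. In these results the constant depends on the given metric, while \eqref{upper} gives uniformity under an upper Ricci bound. Under a lower Ricci bound, estimates on $\Ric$ cannot be better than $L^1$ (see \cite{JL} for such an estimate in the K\"ahler case), and an $L^1$ estimate does not control the last term of \eqref{upper}.

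Both $D^sX$ and $DX$ occur in the analysis of spaces with Ricci curvature bounded below. The flows of Ambrosio and Trevisan \cite{AT} and the estimates of Bru\`e and Semola \cite{BS} involve only $D^sX$, whereas Gigli's second order calculus \cite{Gi} is built on $DX$. We know of no earlier uniform comparison of the two norms under lower bounds on Ricci curvature and volume. Theorem~\ref{T1} provides it on smooth manifolds.

We use the structure theory of Cheeger and Colding \cite{CC1,CC2,Co}. Linear estimates for cone functions are due to Jiang and Naber \cite{JN} and to Cheeger, Jiang and Naber \cite{CJN}; Lemma~\ref{Lcone} is a variant for volume ratios, which we prove directly. The covering of Section~\ref{Sgen}, with its dichotomy on the dimension of the pinched set and its induction on the density, follows the scheme of \cite{CN,NV}. The new steps are the gauge of Lemma~\ref{Lgauge} and the subtraction of translations along that covering.

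Two lemmas are proved by compactness, so $C_{\rm K}$ is not explicit. We do not treat the exponents $1<q<2$, nor nonsmooth spaces.

\subsection{Outline}

Section~\ref{Stools} collects the tools. Theorem~\ref{T1} is proved in Section~\ref{Sflat} for almost Euclidean balls and in Section~\ref{Sgen} in general. Section~\ref{Sclosed} contains the proof of Theorem~\ref{T3}, and Appendix~\ref{App} that of Proposition~\ref{P4}.

\section{Geodesics, cone functions and limit spaces}\label{Stools}

We use the standard consequences of \eqref{H} recalled in \cite{Ch}: volume and Laplacian comparison, the local Poincar\'e and Sobolev inequalities, and the mean value and Cheng--Yau estimates for harmonic functions. Cutoff functions at scale $r$, with $\kappa r^2\le1$, are always taken with $r|\nabla\chi|+r^2|\Delta\chi|\le C(n)$, as in \cite[Theorem~6.33]{CC1}.

\subsection{A pointwise estimate}

Set
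\[
u_X(x,y):=\langle X(x),\log_xy\rangle+\langle X(y),\log_yx\rangle,\qquad
I_rf(x):=\int_{B_r(x)}|f|\,d_x^{1-n}.
\]

\begin{lem}[Geodesic toolbox]\label{Lgeo}
Let $C$ denote constants depending on $n$ and on an upper bound for $\kappa r^2$. For all $x\in M$, all unit vectors $\mathbf e\in T_xM$ and all $s>0$,
\begin{gather}
\vol\{y\in B_r(x):|\langle\mathbf e,\log_xy\rangle|\le sr\}\le Csr^n,\label{slab}\\
\int_{B_r(x)}|u_X(x,y)|\,dy\le Cr^{n+1}I_r(D^sX)(x).\label{segment}
\end{gather}
If $U\subset B_r(x)$ and $\vol U\ge\ell r^n$, then, with $C$ depending also on $\ell$,
\begin{equation}\label{point}
|X(x)|\le Cr^{-n}\int_U|X|+C\,I_r(D^sX)(x).
\end{equation}
Finally, $I_r$ has norm at most $Cr$ on $L^1$ and on $L^2$.
\end{lem}

\begin{proof}
Write the volume in polar coordinates at $x$ as $J(t,\theta)\,t^{n-1}dt\,d\theta$. Before the cut locus, $J(t,\theta)\le CJ(t',\theta)\le C^2$ for $t'\le t\le r$. This gives \eqref{slab}, and also $\int_{B_r(x)}d_x^{1-n}\le Cr$, from which the last assertion follows by Schur's test.

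Along the unit speed minimizing geodesic $\gamma$ from $x$ to $y$ we have $\frac d{dt}\langle X,\dot\gamma\rangle=D^sX(\dot\gamma,\dot\gamma)$, so $|u_X(x,y)|\le r\int_\gamma|D^sX|$. Integrating in polar coordinates and using the comparison for $J$ gives \eqref{segment}. By \eqref{slab} with $s$ small, $\int_U|\langle X(x),\log_xy\rangle|\,dy\ge cr^{n+1}|X(x)|$. Together with \eqref{segment}, this proves \eqref{point}.
\end{proof}

\subsection{Cone functions}

\begin{lem}[Linear pinching estimate]\label{Lcone}
Given $\ell>0$, there are $L_0\ge50$ and $C$, depending on $n$ and $\ell$, such that the following holds. If $\Theta(x,L_0r)\ge\ell$, there is a smooth function $h=h_{x,r}$ on $B_{10r}(x)$ with $\Delta h=n$, $|\nabla h|\le Cr$ and
\[
\int_{B_{10r}(x)}\Big(\frac{|h-\frac12d_x^2|}{r^2}+\frac{|\nabla(h-\frac12d_x^2)|}r+|D^2h-g|^2+\Ric^\kappa(\nabla h,\nabla h)\Big)\le C\,\eta(x,r)\,r^n .
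\]
\end{lem}

\begin{proof}
Take $r=1$, and write $B_s=B_s(x)$ and $\eta=\eta(x,1)\in[\kappa,1]$. By Laplacian comparison, $\nu:=n'\vol-\Delta(\frac12d_x^2)$ is a nonnegative measure on $B_{50}$ for some $n'=n+C\kappa$. Test it against $\varphi(d_x)$, where $\varphi(t)=\int_{20}^{40}\mathbf 1_{s>t}\,s^{-n-1}ds$. We find
\[
\int\varphi(d_x)\,d\nu=\frac{\vol B_{20}}{20^n}-\frac{\vol B_{40}}{40^n}+(n'-n)\int\varphi(d_x)\le C\eta ,
\]
so that $\nu(B_{20})\le C\eta$.

Choose $L_0$ so large that $\vol B_{L_0}\ge2\vol B_{20}$. Then $H^1_0(B_{20})$ has a uniform Sobolev inequality with some exponent $2\gamma>2$. Let $w\in H_0^1(B_{20})$ solve $-\Delta w=\nu/\eta$, so that $w\ge0$. We apply the truncation argument of \cite{BG}. Testing with $\min(w,\lambda)$ gives $\int_{\{w<\lambda\}}|\nabla w|^2\le C\lambda$. Hence
\[
\vol\{w\ge\lambda\}\le C\lambda^{-\gamma},\qquad\vol\{|\nabla w|>t\}\le C\lambda t^{-2}+C\lambda^{-\gamma}.
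\]
With $\lambda=t^{2/(1+\gamma)}$, we obtain $\|w\|_{W^{1,1}}\le C$.

Put $h=\frac n{n'}(\frac12d_x^2-\eta w)$. Then $\Delta h=n$ and $\|h-\frac12d_x^2\|_{W^{1,1}(B_{20})}\le C\eta$. The function $h-\frac n2t^2$ is harmonic on $B_{20}\times\R$, so $|\nabla h|\le C$ on $B_{15}$. Since $|\nabla d_x|=1$ almost everywhere, the function $\frac12|\nabla h|^2-h$ has norm at most $C\eta$ in $L^1(B_{15})$. It remains to integrate Bochner's formula
\[
\Delta\big(\tfrac12|\nabla h|^2-h\big)=|D^2h-g|^2+\Ric(\nabla h,\nabla h)
\]
against a cutoff function, and to use $\kappa\le\eta$.
\end{proof}

\subsection{Limit spaces}

Let $(M_i,p_i)$ satisfy \eqref{H} with constants $\kappa_i$, and suppose that $\Theta(p_i,L_i)\ge\ell>0$ with $L_i\to\infty$. A subsequence has a pointed Gromov--Hausdorff limit $M_\infty$. We need the following facts from \cite{Co,CC1,CC2}; see also \cite{Ch,CN}.

\begin{itemize}
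\item[(L1)] The volume measures converge to $\mathcal H^n$. In particular, if $x_i\to x$, then $\Theta(x_i,r)$ tends to the ratio $\Theta_\infty(x,r)$ of $\mathcal H^n(B_r(x))$ to the Euclidean volume. If $\Theta_\infty(x,\cdot)\equiv1$, then $M_\infty=\R^n$.
\item[(L2)] If $\Theta_\infty(x,\cdot)$ is a constant $\alpha<1$, then $M_\infty$ is a metric cone with vertex $x$. It splits as $\R^k\times C(S)$, and its vertices are exactly the points of the \emph{axis} $\R^k\times\{o\}$. Moreover $k\le n-2$. If $k=n-2$, then $S$ is a circle of length $2\pi\alpha$.
\item[(L3)] If $B_{10\rho}(x)$ is isometric to a Euclidean ball and $x_i\to x$, there are uniformly Lipschitz harmonic maps $b_i:B_{2\rho}(x_i)\to\R^n$ which converge uniformly to the Euclidean coordinates. They satisfy $\langle\nabla b_i^j,\nabla b_i^k\rangle-\delta_{jk}\to0$ and $D^2b_i\to0$ in $L^2$.
\end{itemize}
In (L2) it suffices that $\Theta_\infty(x,\cdot)$ is constant on a half-line $[\tau,\infty)$, because $\mathcal H^n(B_r(x))$ is a concave function of $r^n$. We call the maps in (L3) \emph{charts}. From now on we omit the index $i$ and pass freely to subsequences.

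If Lipschitz functions $f$ tend to $0$ uniformly and $\Delta f\le C$, then $\nabla f\to0$ in $L^2_{\rm loc}$, as one sees by testing against $\chi^2(\sup|f|-f)$. Applied to $\frac12d_y^2-\frac12|b-b(y)|^2$, this shows that, uniformly for $y\in B_\rho$,
\begin{equation}\label{log}
\int_{B_\rho}\Big|\log_xy-\sum_k\big(b^k(y)-b^k(x)\big)\nabla b^k(x)\Big|^2dx\longrightarrow0 .
\end{equation}
For the same reason, two overlapping charts differ by a Euclidean isometry up to an error which tends to $0$ in $H^1_{\rm loc}$.

\subsection{A reduction}

Let $\K(\ell)$ be the following statement: there is a constant depending only on $n$ and $\ell$ with which \eqref{Korn} holds whenever \eqref{H} is satisfied and $\Theta(\cdot,r)\ge\ell$ on $B_{2r}(p)$.

Under the hypotheses of Theorem~\ref{T1}, with $\kappa=r^{-2}$, volume comparison gives $\Theta(\cdot,cr)\ge\ell$ on $B_{2r}(p)$, for some $c\in(0,\frac12)$ and $\ell>0$ depending on $n$ and $v$. By covering $B_r(p)$ with balls of radius $cr$, it is therefore enough to prove $\K(\ell)$ for every $\ell>0$. By another covering and a rescaling, $\K(\ell)$ holds as soon as there are $L\ge50$ and $C$ such that
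\begin{equation}\label{reduced}
\Theta(\cdot,L)\ge\ell\ \text{ on }B_{15}(p)\quad\Longrightarrow\quad\int_{B_1(p)}|DX|^2\le C\int_{B_{15}(p)}\big(|D^sX|^2+|X|^2\big).
\end{equation}

\section{Proof of Theorem~\ref{T1} in the almost Euclidean case}\label{Sflat}

\subsection{The choice of gauge}

A \emph{flag} is a chain $A_0\subset\dots\subset A_{n-1}$ of affine subspaces of $\R^n$ with $\dim A_k=k$. Orthonormal affine coordinates $y$ are \emph{adapted} to it if $A_{k-1}=\{y_k=\dots=y_n=0\}$ for $1\le k\le n$.

\begin{lem}[Euclidean gauge]\label{Lflag}
Let $\Phi$ be a smooth one-form compactly supported in $B_2(0)\subset\R^n$, and let $\delta>0$. There is $s\in(0,1)$ with the following property. For every flag, in adapted coordinates, there are a function $F$ and a one-form $\Phi'=\sum_k\Phi'_k\,dy_k$, smooth and compactly supported in $B_3(0)$, such that $\Phi_k'$ vanishes on the $s$-neighbourhood of $A_{k-1}$ and
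\[
\|\Phi-dF-\Phi'\|+\|\Delta_H(\Phi-dF-\Phi')\|\le\delta .
\]
\end{lem}

\begin{proof}
Fix $\zeta\in C_c^\infty(-\frac1n,\frac1n)$ equal to $1$ on $[-\frac1{2n},\frac1{2n}]$. Starting with $\Phi^0=\Phi$, define
\[
F_k(y)=\zeta(y_k)\int_0^{y_k}\Phi^{k-1}_k(y_1,\dots,y_{k-1},t,y_{k+1},\dots,y_n)\,dt,\qquad\Phi^k=\Phi^{k-1}-dF_k,
\]
and $F=\sum_kF_k$. Each step enlarges the support by at most $1/n$. The derivatives of $\Phi^n=\Phi-dF$ are bounded independently of the flag.

The component $\Phi^k_k$ vanishes for $|y_k|\le\frac1{2n}$. If $l>k$, then $\partial_kF_l$ vanishes on $\{y_l=0\}$, which contains $A_{k-1}$. Hence $\Phi^n_k=0$ on $A_{k-1}$ for all $k$, and we may take $\Phi'_n=\Phi^n_n$.

For $k<n$, the space $A_{k-1}$ has codimension at least two and $|\Phi^n_k|\le C\rho$, where $\rho=\dist(\cdot,A_{k-1})$. Let $\zeta_s$ be a smooth function of $\rho$, equal to $1$ for $\rho\le s$ and to $0$ for $\rho\ge\sqrt s$, with $|D^j\zeta_s|\le C\rho^{-j}/|\log s|$ for $j=1,2$. Then $\|\zeta_s\Phi^n_k\|_{H^2}^2\le C/|\log s|$. We take $\Phi'_k=(1-\zeta_s)\Phi^n_k$ with $s$ small.
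\end{proof}

We transfer this to $M$, with a flag selected by the function $\eta$. For a one-form $\omega$, set
\[
[\omega]_r:=r^{-1}\|\omega\|+r\,\|\Delta_H\omega\| .
\]

\begin{lem}[Gauge with small Ricci curvature]\label{Lgauge}
For every $\delta\in(0,1)$ there are $\eps_\delta>0$ and $C_\delta$, depending only on $n$ and $\delta$, such that the following holds. If $\Theta(x,r/\eps_\delta)\ge1-\eps_\delta$, then every smooth one-form $\omega$ supported in $B_r(x)$ can be written as $\omega=df+\omega'+\xi$, where $f$, $\omega'$, $\xi$ are smooth and supported in $B_{4r}(x)$, and
\begin{gather}
r^{-1}\|\xi\|\le\delta\,[\omega]_r,\qquad r\,\|d^*d\xi\|\le4\,[\omega]_r,\label{g1}\\
[\omega']_r^2+\int_M\frac{\Ric^\kappa(\omega',\omega')}{\eta(\cdot,r)}\le C_\delta\,[\omega]_r^2 .\label{g2}
\end{gather}
\end{lem}

\begin{proof}
Normalize $r=1$ and $[\omega]_1=1$, and write $\eta=\eta(\cdot,1)$. Suppose that there is a sequence of counterexamples with $\eps_\delta\to0$ and $C_\delta\to\infty$. By (L1), $M_\infty=\R^n$ and $\eta\to0$ uniformly on $\overline B_4(x)$. Lemma~\ref{Lcone} eventually applies at every point of this ball. Let $b$ be charts on $B_{10}(x)$ with $b(x)\to0$. We construct a decomposition satisfying \eqref{g1} for which the left-hand side of \eqref{g2} stays bounded, and this is a contradiction.

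\smallskip\noindent\emph{Step 1: convergence of the operators.} If $\Delta h$ is constant, then
\begin{equation}\label{ops}
\begin{aligned}
\Delta_H(\psi\,dh)&=-\Delta\psi\,dh-2D^2h(\nabla\psi,\cdot),\\
dd^*(\psi\,dh)&=-D^2\psi(\nabla h,\cdot)-D^2h(\nabla\psi,\cdot)-\Delta h\,d\psi .
\end{aligned}
\end{equation}
No curvature appears in these formulas. Let $\psi=\psi_0\circ b$ with $\psi_0\in C_c^\infty(B_3(0))$. Let $h$ be either $b^k$, or $h_{z,1}$ with $z\in\overline B_4(x)$ and $b(z)\to a$. Let $h_0$ be respectively the $k$-th coordinate or $\frac12|\cdot-a|^2$.

By (L3), Lemma~\ref{Lcone} and \eqref{log}, the gradients of $\psi$ and $h$ are bounded, and their gradients and Hessians differ from the pullbacks of those of $\psi_0$ and $h_0$ by $o(1)$ in $L^2$. Hence
\begin{equation}\label{conv}
\big\|T(\psi\,dh)-b^*T(\psi_0\,dh_0)\big\|\to0\qquad\text{for }T=\mathrm{Id},\ \Delta_H,\ d^*d .
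\end{equation}

\smallskip\noindent\emph{Step 2: the limit of $\omega$.} By Bochner's formula $\|D\omega\|$ is bounded, so $|\omega|$ is bounded in some $L^q$ with $q>2$. The components $\langle\omega,db^k\rangle$ are thus bounded in $L^q\cap W^{1,1}$. By the Poincar\'e inequality, they are within $C\rho$ in $L^1$ of their averages over balls of radius $\rho$, and for fixed $\rho$ these averages are equicontinuous. This yields strong compactness, as in \cite{Ho}: there is an $L^2$ one-form $\omega_\infty$ on $\R^n$, supported in $\overline B_1(0)$, such that
\[
\|\omega-b^*\Psi\|\to\|\omega_\infty-\Psi\|
\]
for every smooth one-form $\Psi$ compactly supported in $B_3(0)$. By \eqref{conv}, $(\Delta_H\omega,b^*\Psi)\to(\omega_\infty,\Delta_H\Psi)$, so $\|\Delta_H\omega_\infty\|\le1$.

Mollifying $\omega_\infty$, we find $\Phi$ compactly supported in $B_2(0)$ with $\|\omega_\infty-\Phi\|\le\delta/3$ and $\|\Delta_H\Phi\|\le1$. Let $s$ be given by Lemma~\ref{Lflag} for $\Phi$ and $\delta/3$.

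\smallskip\noindent\emph{Step 3: the centres.} Let $z_0$ minimize $\eta$ on $K_0=\overline B_4(x)$. For $k=1,\dots,n$, let $z_k$ minimize $\eta$ on the nonempty compact set
\[
K_k=\big\{z\in K_0:\ \dist\big(b(z),\operatorname{aff}\{b(z_0),\dots,b(z_{k-1})\}\big)\ge s/2\big\}.
\]
These sets decrease with $k$. Therefore
\begin{equation}\label{order}
\eta(z_j)\le\eta\quad\text{on }K_k\qquad\text{whenever }j\le k .
\end{equation}
The limits $a_k$ of $b(z_k)$ are affinely independent, and they define a flag $A_k=\operatorname{aff}\{a_0,\dots,a_k\}$. Let $F$ and $\Phi'$ be given by Lemma~\ref{Lflag} for this flag. The $k$-th adapted basis vector is a linear combination of $a_1-a_0,\dots,a_k-a_0$. Hence there are constants $c_{kj}$ with
\[
dy_k=\sum_{j=0}^kc_{kj}\,d\big(\tfrac12|\cdot-a_j|^2\big).
\]
Define
\[
f=F\circ b,\qquad\omega'=\sum_{k=1}^n\sum_{j=0}^kc_{kj}\,(\Phi'_k\circ b)\,dh_{z_j,1},\qquad\xi=\omega-df-\omega' .
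\]

By \eqref{conv}, $[\omega']_1$ is bounded and $\lim\|\xi\|=\|\omega_\infty-dF-\Phi'\|\le2\delta/3$. Since $d^*d$ and $dd^*$ have orthogonal ranges, we also have
\[
\limsup\|d^*d\xi\|\le1+\|d^*d\Phi'\|\le2+\delta/3 .
\]
Finally, $\Phi'_k\circ b$ is eventually supported in $K_k$. So \eqref{order} and Lemma~\ref{Lcone} give
\[
\int\frac{\Ric^\kappa(\omega',\omega')}\eta\le C\sum_{j=0}^n\frac1{\eta(z_j)}\int_{B_4(x)}\Ric^\kappa(\nabla h_{z_j,1},\nabla h_{z_j,1})\le C'
\]
along the sequence.
\end{proof}

\subsection{Summation over scales}

\begin{prop}\label{Pflat}
There is $\eps_0=\eps_0(n)\in(0,\frac12)$ such that $\K(1-\eps_0)$ holds.
\end{prop}

\begin{proof}
Let $\delta$ and $\eps_0\le\eps_\delta$ be small constants to be chosen, and let $L=\max(50,n,1/\eps_\delta)$. Assume that $\Theta(\cdot,L)\ge1-\eps_0$ on $B_{15}(p)$. After multiplication by a cutoff, it suffices to bound $\|DX\|$ by $\|D^sX\|+\|X\|$ for $X$ supported in $B_2(p)$. Below, $C$ depends only on $n$, and $C_\delta$ only on $n$ and $\delta$.

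Let $\Lambda=1+\Delta_H$, which is essentially self-adjoint on compactly supported forms. Its form norm is $\|W\|_\Lambda^2=\|W\|^2+\|dW\|^2+\|d^*W\|^2$. Since $(n-1)\kappa\le1$, Bochner's formula gives
\begin{equation}\label{Bochner}
\|DW\|^2+\int\Ric^\kappa(W,W)\le\|W\|_\Lambda^2 .
\end{equation}
For $k\ge0$, put $r_k=2^{-k}$, $X_k=\mathbf 1_{[4^k,4^{k+1})}(\Lambda)X$ and $a_k=\|X_k\|_\Lambda$. The forms $X_k$ are smooth, $\sum_ka_k^2=\|X\|_\Lambda^2$, and $[X_k]_{r_k}+\|DX_k\|\le4a_k$.

Fix a cutoff $\chi$ supported in $B_3(p)$ and equal to $1$ on $B_2(p)$. For each $k$, write $\chi=\sum_j\chi_{kj}$, with cutoffs $\chi_{kj}$ at scale $r_k$ supported in balls $B_{r_k}(x_{kj})$. We take the $x_{kj}$ in $B_3(p)$ and such that the balls $B_{4r_k}(x_{kj})$ have bounded overlap. The identity
\[
\Delta_H(\chi_{kj}X_k)=\chi_{kj}\Delta_HX_k-2D_{\nabla\chi_{kj}}X_k-(\Delta\chi_{kj})X_k
\]
shows that $\sum_j[\chi_{kj}X_k]_{r_k}^2\le Ca_k^2$. Apply Lemma~\ref{Lgauge} to each $\chi_{kj}X_k$ and sum over $j$. We obtain $\chi X_k=df_k+W_k+\xi_k$, with all terms supported in $B_7(p)$ and
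\[
\|\xi_k\|\le C\delta r_ka_k,\qquad\|d^*d\xi_k\|\le\frac{Ca_k}{r_k},\qquad[W_k]_{r_k}^2+\int\frac{\Ric^\kappa(W_k,W_k)}{\eta(\cdot,r_k)}\le C_\delta a_k^2 .
\]
For $k\le l$, moving all derivatives onto the term of index $k$ gives
\[
|(d\xi_k,d\xi_l)|\le C\delta\,2^{k-l}a_ka_l,\qquad|(\Lambda W_k,W_l)|\le C_\delta\,2^{k-l}a_ka_l .
\]
Thus the partial sums $W=\sum_{k\le m}W_k$ and $\xi=\sum_{k\le m}\xi_k$ satisfy
\[
\|d\xi\|^2\le C\delta\,\|X\|_\Lambda^2,\qquad\|W\|_\Lambda^2\le C_\delta\|X\|_\Lambda^2 .
\]
At every $y\in B_7(p)$ the pinchings telescope, so $\sum_k\eta(y,r_k)\le1-\Theta(y,40)\le\eps_0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{small}
\int\Ric^\kappa(W,W)\le\eps_0\sum_k\int\frac{\Ric^\kappa(W_k,W_k)}{\eta(\cdot,r_k)}\le C_\delta\,\eps_0\,\|X\|_\Lambda^2 .
\end{equation}

As $m\to\infty$, $dW+d\xi$ tends to $d(\chi X)=dX$ in $L^2$. We compute $(dX,dW)=2(D^aX,D^aW)$ from \eqref{Yano}, and estimate $\int\Ric^\kappa(X,W)$ by \eqref{Bochner} and \eqref{small}. This gives
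\[
\|dX\|^2\le C_\delta\big(\|D^sX\|+\|X\|\big)\|X\|_\Lambda+\big(C\sqrt\delta+C_\delta\sqrt{\eps_0}\big)\|X\|_\Lambda^2 .
\]
Choose $\delta$ and then $\eps_0$ so that the last coefficient is at most $\frac12$. Since $\|d^*X\|^2\le n\|D^sX\|^2$, we conclude that $\|DX\|\le\|X\|_\Lambda\le C(\|D^sX\|+\|X\|)$.
\end{proof}

\section{Proof of Theorem~\ref{T1} in the general case}\label{Sgen}

Fix $\ell_0\in(0,1-\eps_0)$. In this section, constants may depend on $n$ and $\ell_0$. We prove the following statement.

\begin{prop}\label{Pstep}
There is $\eps=\eps(n,\ell_0)>0$ such that, for every $\ell\in[\ell_0,1-\eps_0]$, $\K(\ell+\eps)$ implies $\K(\ell)$.
\end{prop}

Starting from Proposition~\ref{Pflat}, finitely many applications give $\K(\ell_0)$, and Theorem~\ref{T1} follows.

\subsection{Almost Killing fields near a singular cone}

Given $\tau\in(0,\frac1{100})$, we call a point $z$ \emph{$\eps$-pinched} if
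\[
\Theta(z,1/\eps)\ge\ell_0\qquad\text{and}\qquad\Theta(z,\tau)\le\min\big\{\Theta(z,1/\eps)+\eps,\ 1-\tfrac12\eps_0\big\}.
\]

\begin{lem}\label{Lkill}
There is a constant $C_1$ such that, for every $\tau\in(0,\frac1{100})$, the following holds for some $\eps_\tau\in(0,1/L_0)$ and some $C_\tau$. Let $x_1,\dots,x_m\in B_1(x)$ be $\eps_\tau$-pinched points at mutual distances at least $\tau$, and let $N=\lfloor C_1\tau^{3-n}\rfloor+1$.
\begin{itemize}
\item[(i)] We have $m\le C_1\tau^{2-n}$.
\item[(ii)] Suppose that $m\ge N$, and let $z_1,\dots,z_N$ be $\eps_\tau$-pinched points with $d(z_j,x_j)\le2\tau$. For every $l\le m$ and every smooth field $Z$ on $B=B_{10}(x)$, there is a field $V=\sum_{j=1}^Nc_j\nabla h_{z_j,1}$ with $\sum_jc_j=0$, $|c_j|\le C_\tau\int_B|Z|$ and
\begin{equation}\label{decay}
\tau^{-n}\int_{B_{10\tau}(x_l)}|Z-V|\le C_1\tau\int_B|Z|+C_\tau\int_B|D^sZ| .
\end{equation}
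\end{itemize}
\end{lem}

\begin{proof}
Fix $\tau$ and consider a sequence of counterexamples with $\eps_\tau\to0$ and $C_\tau\to\infty$. We may assume that $m$ and $l$ are constant, and we keep the names of the points for their limits. The constants $C$ below depend on neither $\tau$ nor $C_1$.

\smallskip\noindent\emph{Step 1: the limit space.} By (L1) and (L2), $M_\infty$ is a cone whose axis has dimension at most $n-2$ and contains all the $x_j$ and $z_j$. Hence $m\le C\tau^{2-n}$, which proves (i) if $C_1$ is large.

At most $C\tau^{3-n}$ of the points $x_j$ lie within $2\tau$ of an affine subspace of the axis of dimension less than $n-2$. For $C_1$ large, the points $z_j$ in (ii) therefore span an affine space of dimension $n-2$. Thus $M_\infty$ is the product of $\R^{n-2}$ with a flat cone of angle $2\pi\alpha$, where $0<\alpha<1$.

\smallskip\noindent\emph{Step 2: the limit field.} Normalize $\int_B|Z|=1$. Since \eqref{decay} fails for $V=0$, we have $\int_B|D^sZ|\to0$. By \eqref{point}, $|Z|\le C+CI_1(D^sZ)$ on $B_9(x)$. Consequently $\tilde Z=Z\,\mathbf 1_{\{|Z|\le2C\}}$ satisfies $Z-\tilde Z\to0$ in $L^1(B_9(x))$.

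Take charts $b$ on small balls $B_{2\rho}\subset B_8(x)$ which stay away from the axis, and let $\zeta=(\langle\tilde Z,\nabla b^k\rangle)_k$. By \eqref{segment} and \eqref{log},
\begin{equation}\label{mono}
\big(\zeta(y)-\zeta(y')\big)\cdot\big(b(y)-b(y')\big)\to0\qquad\text{in }L^1(B_\rho\times B_\rho).
\end{equation}
By Fubini's theorem, we can pick $y'=y_0,\dots,y_n$, with affinely independent limits, for which the convergence holds in $L^1(B_\rho)$. Subtract the relation for $y_0$ from that for $y_j$. We see that $\zeta\cdot(b(y_j)-b(y_0))$ is an affine function of $b$ with bounded coefficients, up to $o(1)$ in $L^1$. Hence $\zeta-Z_\infty\circ b\to0$ in $L^1$ for an affine map $Z_\infty$, whose linear part is skew-symmetric by \eqref{mono}.

These local limits agree on overlaps. They define a Killing field $Z_\infty$ on the complement of the axis in $B_7(x)\subset M_\infty$, with $|Z_\infty|\le C$.

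\smallskip\noindent\emph{Step 3: holonomy.} Develop the universal cover of $B_1(x_l)$ minus the axis onto the Euclidean unit ball minus $\R^{n-2}$. The field $Z_\infty$ is the pullback of a Euclidean Killing field $y\mapsto a+Ay$, and $|A|\le C$. This field is invariant under the rotation of angle $2\pi\alpha$ about $\R^{n-2}$, so $a\in\R^{n-2}$. Viewing $a$ as a parallel field on $M_\infty$, we get $|Z_\infty-a|\le C\,d_{x_l}$ on $B_1(x_l)$.

Since the $z_j$ span the axis, there are constants $c_j$ with $\sum_jc_j=0$ such that $\frac12\sum_jc_jd_{z_j}^2$ is an affine function of the factor $\R^{n-2}$ with gradient $a$. The harmonic functions $\sum_jc_jh_{z_j,1}$ converge uniformly to it. Their gradients $V$ are bounded and converge to $a$ in every chart. As the axis has measure zero,
\[
\lim\tau^{-n}\int_{B_{10\tau}(x_l)}|Z-V|=\tau^{-n}\int_{B_{10\tau}(x_l)}|Z_\infty-a|\le C\tau .
\]
This is a contradiction if $C_1>C$.
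\end{proof}

\subsection{Proof of Proposition~\ref{Pstep}}

We shall choose $\tau$, and then $\eps\le\min(\eps_\tau,\frac12\eps_0)$. Let $L=1/\eps_\tau$ and assume that $\Theta(\cdot,L)\ge\ell$ on $B_{15}(p)$. By \eqref{reduced}, we have to bound $\int_{B_1(p)}|DX|^2$ by a multiple of
\[
\mathcal E:=\int_{B_{15}(p)}\big(|D^sX|^2+|X|^2\big),
\]
which we may assume to be finite. The hypothesis $\K(\ell+\eps)$ is used only in the last step, after $\eps$ has been fixed.

\smallskip\noindent$\rhd$ \emph{A tree of balls.} For $k\ge0$, let $r_k=\tau^k$ and
\[
\Sigma_k=\{z\in B_5(p):\Theta(z,r_k)<\ell+\eps\}.
\]
These sets decrease, and they are empty for large $k$ because $M$ is smooth. The points of $\Sigma_{k+1}$ are $\eps_\tau$-pinched for the metric $r_k^{-2}g$.

The \emph{nodes} $Q$ of generation $k$ are indexed by the points $x_Q$ of a maximal $r_k$-separated subset of $\Sigma_k$. We write $r_Q=r_k$ and $B_Q=B_{10r_k}(x_Q)$. To each node $Q'$ of generation $k+1$ we assign a parent $Q$ of generation $k$ with $d(x_Q,x_{Q'})<r_k$. Then $B_{Q'}\subset B_{2r_k}(x_Q)$, and the centres of all descendants of $Q'$ lie within $2r_{k+1}$ of $x_{Q'}$. By Lemma~\ref{Lkill}\,(i), a node has at most $C_1\tau^{2-n}$ children.

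For $Q'$ of generation $k+1$, define the weight
\[
w_{Q'}=\min\{\eta(x_P,r_k):P=Q'\text{ or }P\text{ is a descendant of }Q'\}>0 .
\]
Write $Q'\succeq P$ if $Q'$ has positive generation and is $P$ or an ancestor of $P$. If $P$ has generation $m\ge1$, the intervals $[20r_k,40r_k]$ with $k<m$ are disjoint and contained in $[r_m,L]$. Hence
\begin{equation}\label{branch}
\sum_{Q'\succeq P}w_{Q'}\le\sum_{k<m}\eta(x_P,r_k)\le\Theta(x_P,r_m)-\Theta(x_P,L)\le\eps .
\end{equation}

\smallskip\noindent$\rhd$ \emph{Subtraction of translations.} We define fields $V_Q$ on $B_Q$ recursively, and set
\[
Z_Q=X-\sum_{Q'\succeq Q}V_{Q'},\qquad\beta_Q=r_Q^{-n}\int_{B_Q}|Z_Q|,\qquad\sigma_Q=r_Q^{-n}\int_{B_Q}|D^sZ_Q| .
\]
In particular $Z_Q=X$ in generation $0$. Suppose that $Z_Q$ is known, and list the children $Q_1,\dots,Q_m$ of $Q$ by increasing weight.

For $l<N$ we put $V_{Q_l}=0$. There are at most $C_1\tau^{3-n}$ such children. For them, \eqref{point} with $r=r_Q$ gives
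\[
\beta_{Q_l}\le C\beta_Q+C_\tau r_Q\sigma_Q ,
\]
with $C$ independent of $\tau$.

For $l\ge N$ we apply Lemma~\ref{Lkill}\,(ii) at scale $r_Q$ to $Z_Q$, taking for $z_j$ a point which realizes the minimum $w_{Q_j}$. We let $V_{Q_l}$ be the resulting field. Then
\[
\beta_{Q_l}\le C_1\tau\beta_Q+C_\tau r_Q\sigma_Q .
\]
After rescaling, the coefficients satisfy $|c_j|\le C_\tau\beta_Q/r_Q$. They sum to zero, so $DV_{Q_l}=\sum_jc_j(D^2h_{z_j,r_Q}-g)$. Moreover $\eta(z_j,r_Q)=w_{Q_j}\le w_{Q_l}$ for $j\le N$. Lemma~\ref{Lcone} therefore gives
\begin{equation}\label{cost}
\int_{B_{Q_l}}|DV_{Q_l}|^2\le C_\tau\,w_{Q_l}\,r_Q^{n-2}\beta_Q^2 .
\end{equation}

Counting the two kinds of children, we obtain
\begin{equation}\label{rec}
\sum_{l=1}^mr_{Q_l}^{n-2}\beta_{Q_l}^2\le C(\tau+\tau^2)\,r_Q^{n-2}\beta_Q^2+C_\tau\,r_Q^n\sigma_Q^2 .
\end{equation}
Let $\Omega_k$ be the union of the balls $B_Q$ of generation $k$, so that $\Omega_{k+1}\subset\Omega_k$. If $Q$ has generation $k$, the bound on the number of children gives $\vol(B_Q\cap\Omega_{k+1})\le C\tau^2\vol B_Q$. We now fix $\tau$ so that this factor $C\tau^2$ and the factor $C(\tau+\tau^2)$ in \eqref{rec} are at most $\frac12$. From here on, constants may depend on $\tau$.

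\smallskip\noindent$\rhd$ \emph{Summation over the tree.} Consider the finite sums
\[
S=\sum_Qr_Q^{n-2}\beta_Q^2,\qquad G^2=\eps\sum_{Q'}\mathbf 1_{B_{Q'}}\frac{|DV_{Q'}|^2}{w_{Q'}},
\]
where $Q'$ runs over the nodes of positive generation. By \eqref{branch}, the Cauchy--Schwarz inequality and \eqref{cost},
\begin{equation}\label{G}
|D(X-Z_Q)|\le G\quad\text{on }B_Q,\qquad\int G^2\le C\eps S .
\end{equation}
Thus $\sigma_Q$ is at most $C$ times the average over $B_Q$ of $\varphi=(|D^sX|+G)\mathbf 1_{B_{15}(p)}$.

For $Q$ of generation $k$, let $U_Q=B_Q\setminus\Omega_{k+1}$. These sets have bounded overlap, and $\vol U_Q\ge\frac12\vol B_Q$. Let $\mathcal M$ be the uncentred maximal operator over balls of radius at most $10$. It is bounded on $L^2$ by volume doubling, so
\[
\sum_Qr_Q^n\sigma_Q^2\le C\sum_Q\int_{U_Q}(\mathcal M\varphi)^2\le C\int\varphi^2\le C\mathcal E+C\eps S .
\]
Generation $0$ contributes at most $C\mathcal E$ to $S$. Summing \eqref{rec} over all nodes gives $S\le\frac12S+C\mathcal E+C\eps S$, with $C$ independent of $\eps$ and $\ell$. We fix $\eps$ so that $C\eps\le\frac14$, and obtain
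\begin{equation}\label{S}
S+\int G^2\le C\mathcal E .
\end{equation}

\smallskip\noindent$\rhd$ \emph{Use of $\K(\ell+\eps)$.} For $y\in B_1(p)$, let $k(y)$ be the first $k\ge0$ such that $\dist(y,\Sigma_k)\ge4r_k$. Let $\mathcal Y_k$ be a maximal $r_k$-separated subset of $\{y:k(y)=k\}$. The balls $B_{r_k}(y)$, for $k\ge0$ and $y\in\mathcal Y_k$, cover $B_1(p)$.

The tripled balls have bounded overlap. This is clear for fixed $k$. If $y\in\mathcal Y_k$ and $y'\in\mathcal Y_l$ with $l\ge k+2$, then $\dist(y',\Sigma_k)<4r_{l-1}$, so $d(y,y')>4r_k-4r_{l-1}>3r_k+3r_l$.

For $y\in\mathcal Y_k$ we have $\Theta(\cdot,r_k)\ge\ell+\eps$ on $B_{2r_k}(y)$. If $k=0$, we apply $\K(\ell+\eps)$ to $X$ itself. If $k\ge1$, there is a node $Q$ of generation $k-1$ with $d(y,x_Q)<5r_{k-1}$, so that $B_{3r_k}(y)\subset B_Q$. Each node arises in this way for a bounded number of points $y$. We apply $\K(\ell+\eps)$ to $Z_Q$, and estimate $Z_Q$ on $B_{2r_k}(y)$ by \eqref{point} with $r=r_k$. In view of \eqref{G},
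\[
\int_{B_{r_k}(y)}|DX|^2\le C\int_{B_{2r_k}(y)}\big(\varphi^2+r_k^{-2}|Z_Q|^2\big)\le C\int_{B_{3r_k}(y)}\varphi^2+C\,r_Q^{n-2}\beta_Q^2 .
\]
We sum over $y$ and $k$ and use \eqref{S}. This gives $\int_{B_1(p)}|DX|^2\le C\mathcal E$, which proves Proposition~\ref{Pstep} and Theorem~\ref{T1}.\qed

\section{The Killing operator on closed manifolds: proof of Theorem~\ref{T3}}\label{Sclosed}

Constants now depend on $n$, $v$ and $R$, and we normalize the volume to a probability measure. Lemma~\ref{Lgeo} applies with $\kappa=1$ and $r=2R$. Let $\mu=\mu_{n_*+1}$, let $X_1,\dots,X_{n_*+1}$ be the first orthonormal eigenfields, and put $u=\sum_j|u_{X_j}|$. By \eqref{segment}, $\iint u\le C\sqrt\mu$. Every field $X$ of norm $1$ in their span satisfies $|u_X|\le u$ and $\|D^sX\|^2\le\mu$.

Say that $(y_1,\dots,y_m)$, with $m\le n$, is \emph{spread at $x$} if each vector $\log_xy_j$ is at distance at least $s$ from the span of the preceding ones. In that case, every vector $\mathbf e$ in the span of these $m$ vectors satisfies
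\begin{equation}\label{spread}
|\mathbf e|\le C_s\max_j|\langle\mathbf e,\log_xy_j\rangle| .
\end{equation}
For fixed $x$ and independent uniformly distributed points $y_j$, the probability of not being spread is at most $Cs$, by \eqref{slab}. Fix $s$ small. By Markov's inequality, there are points $y_1,\dots,y_n$ such that
\begin{itemize}
\item $(y_1,\dots,y_{j-1})$ is spread at $y_j$ for each $j$;
\item the set $U$ of points at which $(y_1,\dots,y_n)$ is spread has measure at least $\frac12$;
\item $u(y_i,y_j)\le C\sqrt\mu$ for $i\ne j$, and $\int u(\cdot,y_j)\le C\sqrt\mu$ for each $j$.
\end{itemize}
The conditions
\[
X(y_j)\in\operatorname{span}\{\log_{y_j}y_i:i<j\},\qquad j=1,\dots,n,
\]
amount to $n+(n-1)+\dots+1=n_*$ linear equations. They are satisfied by some $X$ of norm $1$ in the span of the $X_j$.

By \eqref{spread} and the definition of $u_X$, we get $|X(y_j)|\le C\sqrt\mu$ by induction on $j$, and then $\int_U|X|\le C\sqrt\mu$. Now \eqref{point} gives $1=\|X\|\le C\sqrt\mu$. This is the spectral gap.

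For any $X\in H^1$ we have
\[
\mu\,\|X-\Pi X\|^2\le\|D^s(X-\Pi X)\|^2\le\|D^sX\|^2 .
\]
Inequality \eqref{PK} follows from Corollary~\ref{C2} applied to $X-\Pi X$.\qed

\appendix
\section{On the assumptions: proof of Proposition~\ref{P4}}\label{App}

\subsection{The volume bound}

Let $M$ be the product of a round $2$-sphere of radius $\eps$ with a flat $(n-2)$-torus, both so small that $\operatorname{diam}M<1$. Then $\Ric\ge0$. A rotation field $X$ of the sphere is a Killing field, and \eqref{Yano} gives $\|DX\|^2=\eps^{-2}\|X\|^2$. Hence \eqref{Korn} with $r=1$ forces $C_{\rm K}\ge\eps^{-2}$.

\subsection{The exponent}

We use a doubly warped product, of the kind considered in \cite{KW}. For the related failure of $W^{2,q}$ estimates for functions, see \cite{DN}. It suffices to treat $n=3$, since we may take products with $\R^{n-3}$.

For small $\eps$, let $\sigma=1/|\log\eps|$ and $w(\rho)=(1+\rho^2/\eps^2)^{\sigma/2}$. As $\eps\to0$, $w$ converges smoothly to the constant $\mathrm e$ on $[1,2]$. Using a fixed cutoff, modify $w$ for $\rho\ge1$ so that it equals $\mathrm e$ for $\rho\ge2$. Then $1\le w\le3$. In cylindrical coordinates on $\R^3$, set
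\[
g=d\rho^2+f^2d\theta^2+h^2dt^2,\qquad f=\rho/w,\qquad h=9-w .
\]
These metrics are smooth and uniformly bi-Lipschitz to the Euclidean metric. They are therefore complete and uniformly noncollapsed. Their curvature tends to zero uniformly on $\{\rho\ge1\}$. The eigenvalues of the Ricci tensor are
\[
-\frac{f''}f-\frac{h''}h,\qquad-\frac{f''}f-\frac{f'h'}{fh},\qquad-\frac{(fh')'}{fh}.
\]
For $\rho\le1$ we have $f'>0$, $h'\le0$, and
\[
-\frac{f''}f=\sigma\,\frac{3\eps^2+(1-\sigma)\rho^2}{(\eps^2+\rho^2)^2}\ge\frac\sigma{2(\eps^2+\rho^2)},\qquad
\frac{h''}h\le\frac w{9-w}\,\frac\sigma{\eps^2+\rho^2},\qquad
fh'=-\frac{\sigma\rho^2}{\eps^2+\rho^2}.
\]
Since $w/(9-w)\le\frac12$, all three eigenvalues are nonnegative there. So $\Ric\ge-o(1)\,g$ everywhere.

The Killing field $X=\partial_t$ satisfies $|X|\le9$ and $|DX|=\sqrt2\,|h'|$. On $\{\eps/2\le\rho\le\eps\}$ we have $|h'|\ge\sigma/(4\eps)$. For $q>2$ it follows that
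\[
\int_{B_1(0)}|DX|^q\ge c\,\frac{\eps^{2-q}}{|\log\eps|^q}\longrightarrow\infty ,
\]
while $\int_{B_2(0)}(|D^sX|^q+|X|^q)$ stays bounded.\qed

\end{document}
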